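# A short proof of the pointwise $C^{1,\alpha}$ estimate for nonstationary Stokes systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. Dong and D. Li proved an interior pointwise $C^{1,\alpha}$ estimate for Stokes systems in divergence form whose coefficients and data are only measurable in time. We give a short, self-contained proof. We write the solution as a telescoping series of fields that are smooth in $x$ near the given point, and add up their Taylor polynomials. The velocity and vorticity estimates come from the same sum. The proof uses only $L^2$ energy inequalities, Plancherel's theorem and Sobolev embedding. It needs no excess-decay iteration, smallness condition, boundary value problem or $L^q$ theory.

## 1. The theorem

Let $n\ge2$, let $B_r\subset\mathbb R^n$ be the ball of radius $r$ about $0$, and let $Q_r=B_r\times(-r^2,0)$. We study
$$
\partial_tu-D_i\big(A^{ij}(x,t)D_ju\big)+\nabla p=\operatorname{div}f,\qquad \operatorname{div}u=g \tag{1}
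$$
near a given point, which we translate to the origin. Here $D$ is the spatial derivative, $(\operatorname{div}f)_l=D_if_{li}$, and $(\operatorname{curl}u)_{li}=D_iu_l-D_lu_i$. The matrices $A$ and $A_0(t):=A(0,t)$ are measurable and need not be symmetric. For some $\lambda\in(0,1]$,
$$
A^{ij}\xi_i\xi_j\ge\lambda|\xi|^2,\qquad |A^{ij}|\le\lambda^{-1}.
$$
The data $f,g$ are locally integrable, and $p$ may be any distribution.

Write $\bar v_r(t)$ for the mean of $v(\cdot,t)$ over $B_r$, and put
$$
[v]_r=\Big(\frac1{|Q_r|}\int_{Q_r}|v|^2\Big)^{1/2},\qquad
\langle v\rangle_r=\operatorname*{ess\,sup}_{-r^2<t<0}\Big(\frac1{|B_r|}\int_{B_r}|v(x,t)|^2dx\Big)^{1/2}.
$$
Let $\operatorname{osc}_r v=\min_c[v-c]_r$, the minimum being over constants. It is attained at the mean of $v$ over $Q_r$. Throughout, $d=1+n/2$.

**Theorem.** *Let $0<\alpha<1$, $R>0$ and $R_*=\min\{R,1\}$. Let $u\in L^\infty_tL^2_x(Q_R)\cap L^2_tH^1_x(Q_R)$ solve (1) in the sense of distributions. Suppose that, for $0<r<R_*$,*
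$$
|A-A_0|\le M_0r^\alpha\ \text{ in }Q_r,\qquad [f-\bar f_r]_r+\langle g-\bar g_r\rangle_r\le Mr^\alpha. \tag{2}
$$
*Put $K=\|u\|_{L^\infty_tL^2_x(Q_R)}+\|\operatorname{curl}u\|_{L^2(Q_R)}+M$. Then there are measurable functions $a(t)\in\mathbb R^n$ and $b(t)\in\mathbb R^{n\times n}$ on $(-R^2,0)$ such that, for all $0<r\le R$,*
$$
\|a\|_\infty+\|b\|_\infty+\frac{\langle u-a-bx\rangle_r}{r^{1+\alpha}}+\frac{\operatorname{osc}_r\operatorname{curl}u}{r^\alpha}\le C\,R_*^{-d-\alpha}K, \tag{3}
$$
*where $C=C(n,\lambda,\alpha,M_0)$.*

This contains the main theorem of Dong and Li [2, Theorem 1.1]. They make the same assumption on $A$. They also assume that $[f-\bar f_r]_r^2\le M_1r^{2\alpha}$, and that the mean of $|\nabla g(\cdot,t)|^q$ over $B_r$ is at most $M_2$ for $t>-r^2$, where $q>n/(1-\alpha)$. Since $q>2$, the Poincaré and Hölder inequalities give
$$
\langle g-\bar g_r\rangle_r\le C_nM_2^{1/q}\,r.
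$$
So (2) holds with $M=M_1^{1/2}+C_nM_2^{1/q}$. Then (3) gives all three of their conclusions, for $r\le R$ instead of $r\le\sigma R$.

The statement in [2] omits the dependence of the constant on small $R$, which enters their proof through its rescaling. Remark 1 shows that the factor $R_*^{-d-\alpha}$ is necessary.

## 2. Earlier proofs, and what is new

Dong and Li [2] adapt Caffarelli's iteration [1]. After reducing to small data, they carry three estimates through an induction over scales: one for the vorticity, one for the velocity, and one for the slope of the approximating polynomial. At each scale they solve two initial-boundary value problems, one for the vorticity and one for the Stokes system. They also use elliptic $W^{2,q}$ estimates and Krylov's parabolic $L^p$ theory.

R. Dong, Li and Wang [3] treat nondivergence systems by the same method. They point out what makes it laborious: the polynomial $P$ has rough time-dependent coefficients, so $u-P$ does not solve a Stokes system.

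The most direct alternative I know is that of H. Dong and Kwon [4]. They prove Campanato decay estimates for the vorticity and then for the velocity. They allow coefficients of Dini mean oscillation, which are not treated here, and they measure $g$ by its mean oscillation, as in (2). Their argument passes through $\|Du\|_{L^\infty}$ on a neighbourhood and uses an approximation to make this norm finite. Their hypotheses are uniform over all centres, so their theorem does not contain the one-point theorem above.

**The new contribution is the proof.** It subtracts no polynomial from $u$ until the last step, so the difficulty noted in [3] does not arise.

- A single decomposition, given by an explicit Fourier formula, handles the velocity, the vorticity and $g$ together.
- The decay iterations are replaced by the scalar inequality $S_{k+1}\le(1+C2^{-k\alpha})S_k$. This bounds $S_k$ however large $C$ is, so there is no small parameter to choose and nothing to absorb.
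- The coefficients $a$ and $b$ are given by explicit series.

The idea of telescoping over dyadic scales comes from X.-J. Wang's proof of the classical Schauder estimates [7]. Removing the pressure by passing to the vorticity goes back to Serrin [6]. Whole-space correctors with truncated data, and interior estimates for the frozen system, appear in H. Dong and Phan [5]. We prove the elementary versions that we need.

## 3. Two facts about the frozen system

Let $L=\partial_t-A_0^{ij}(t)D_{ij}$. This operator commutes with differentiation and mollification in $x$. Let $V$ be the space of vector fields on $Q_1$ with finite norm
$$
\|v\|=\langle v\rangle_1+[Dv]_1 .
$$
Enlarging the domains of integration gives
$$
r^{-1}\langle v\rangle_r+[Dv]_r\le r^{-d}\|v\|\qquad(0<r\le1). \tag{4}
$$

**Lemma 1.** *Let $0<\rho\le1$. Let $F$ be a matrix field and $\gamma$ a function on $Q_\rho$, with $[F]_\rho+\langle\gamma\rangle_\rho<\infty$ and $\bar\gamma_\rho=0$. Then there is $w\in V$ such that*
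$$
L\operatorname{curl}w=\operatorname{curl}\operatorname{div}F\ \text{ and }\ \operatorname{div}w=\gamma\ \text{ in }Q_\rho,\qquad
\|w\|\le C(n,\lambda)\,\rho^d\big([F]_\rho+\langle\gamma\rangle_\rho\big).
$$

*Proof.* Extend $F$ and $\gamma$ by zero to $\mathbb R^n\times(-1,0)$, and take the Fourier transform in $x$. Define $\hat z$ by the linear ODE
$$
\partial_t\hat z+A_0^{ij}(t)\xi_i\xi_j\,\hat z=\mathrm i\hat F\xi,\qquad \hat z(\xi,-1)=0.
$$
Multiplying by the conjugate of $\hat z$ and using Young's inequality, we get
$$
\partial_t|\hat z|^2+\lambda|\xi|^2|\hat z|^2\le\lambda^{-1}|\hat F|^2.
$$
Hence $\|z\|_{L^\infty_tL^2_x}+\|Dz\|_{L^2}\le C\|F\|_{L^2}\le C\rho^d[F]_\rho$, and $Lz=\operatorname{div}F$. Now define
$$
\hat w=\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big)\hat z-\frac{\mathrm i\,\xi}{|\xi|^2}\,\hat\gamma .
$$
Then $\operatorname{div}w=\gamma$. Also $\operatorname{curl}w=\operatorname{curl}z$, because $\hat w-\hat z$ is parallel to $\xi$.

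We have $|\hat w|\le|\hat z|+|\hat\gamma|/|\xi|$ and $\|\gamma\|_{L^2}\le C\rho^d\langle\gamma\rangle_\rho$, which gives the bound for $Dw$. The bound for $w$ follows once we show that, for a.e. $t$,
$$
\int_{\mathbb R^n}\frac{|\hat\gamma(\xi,t)|^2}{|\xi|^2}\,d\xi\le C\rho^2\|\gamma(t)\|_{L^2}^2 .
$$
On $|\xi|\ge1/\rho$ this is Plancherel's theorem. On $|\xi|<1/\rho$ we use that $\gamma(t)$ has mean zero and vanishes outside $B_\rho$, so that
$$
|\hat\gamma|/|\xi|\le C\rho\|\gamma(t)\|_{L^1}\le C\rho^{1+n/2}\|\gamma(t)\|_{L^2}.\qquad\blacksquare
$$

Call $h\in V$ **free in $Q_\rho$** if
$$
L\operatorname{curl}h=0\quad\text{and}\quad\nabla\operatorname{div}h=0\quad\text{in }Q_\rho .
$$
The fields that are free in $Q_\rho$ form a linear space.

We shall use the two usual Caccioppoli inequalities. Let $s<s'$, and let $C$ depend on $n,\lambda,s,s'$. If $v$ is smooth in $x$, Lipschitz in $t$, and $Lv=0$ in $Q_{s'}$, then
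$$
\|v\|_{L^\infty_tL^2_x(Q_s)}+\|Dv\|_{L^2(Q_s)}\le C\|v\|_{L^2(Q_{s'})}. \tag{5}
$$
If $v\in H^1(B_{s'};\mathbb R^n)$ and $c\in\mathbb R$, then
$$
\|Dv\|_{L^2(B_s)}\le C\,\big\||v|+|\operatorname{curl}v|+|\operatorname{div}v-c|\big\|_{L^2(B_{s'})}. \tag{6}
$$
Both follow by testing with $\zeta^2v$, where $\zeta$ is a cutoff. For (5) one tests the equation $Lv=0$. For (6) one tests the identity $\Delta v=\operatorname{div}\big(\operatorname{curl}v+(\operatorname{div}v-c)I\big)$.

**Lemma 2.** *Let $0<\rho\le1$, and let $h\in V$ be free in $Q_\rho$ with $\|h\|\le\rho^d\delta$. Then, with $C=C(n,\lambda)$,*
$$
\rho^{-1}|h|+|Dh|+\rho|D^2h|+\rho^2|\partial_t\operatorname{curl}h|\le C\delta\quad\text{a.e. in }Q_{\rho/2}. \tag{7}
$$
*Put $a(t)=h(0,t)$ and $b(t)=Dh(0,t)$ for $t>-\rho^2/4$, and $a=0$, $b=0$ at earlier times. Then, for every $0<r\le1$,*
$$
r^{-1}\langle h-a-bx\rangle_r+\operatorname{osc}_r\operatorname{curl}h\le C\delta\min\{1,r/\rho\}. \tag{8}
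$$

*Proof.* By (4), the field $(\rho\delta)^{-1}h(\rho x,\rho^2t)$ has norm at most $1$. It is free in $Q_1$ for the coefficients $A_0(\rho^2t)$. So it suffices to prove (7) when $\rho=\delta=1$.

Mollify $h$ in $x$ at a scale smaller than $1/8$. The bounds below are uniform in this scale and pass to the limit. The mollified field is free in $Q_{7/8}$, and all its spatial derivatives are bounded. By the equation, $\omega=\operatorname{curl}h$ and its spatial derivatives are then Lipschitz in $t$.

Let $m=n+2$. Apply (5) successively to $\omega,D\omega,\dots,D^m\omega$, on cylinders shrinking from $Q_{7/8}$ to $Q_{3/4}$. This gives $\|\omega(t)\|_{H^m(B_{3/4})}\le C$ for a.e. $t>-1/4$.

For a.e. such $t$, the field $h(t)$ and each of its spatial derivatives has constant divergence. Apply (6) successively to $h(t),Dh(t),\dots,D^mh(t)$, on balls shrinking from $B_{3/4}$ to $B_{1/2}$. This gives $\|h(t)\|_{H^{m+1}(B_{1/2})}\le C$. By Sobolev embedding, $\|h(t)\|_{C^3(B_{1/2})}\le C$. This also bounds $\partial_t\omega=A_0^{ij}D_{ij}\omega$, and (7) follows.

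We turn to (8). If $r\le\rho/2$, then (7) and Taylor's formula give $|h-a-bx|\le C\delta r^2/\rho$ in $Q_r$. By (7) again, $\operatorname{curl}h$ varies by at most $C\delta(r/\rho+r^2/\rho^2)$ in $Q_r$. If $r>\rho/2$, then by (4) and (7) the left side of (8) is at most
$$
Cr^{-d}\|h\|+r^{-1}\|a\|_\infty+\|b\|_\infty\le C\delta.\qquad\blacksquare
$$

## 4. Proof of the theorem

From now on $C$ depends only on $n,\lambda,\alpha,M_0$. We first assume that (1) holds in $Q_3$, that (2) holds for $0<r<3$ with $M=1$, and that
$$
\|u\|_{L^\infty_tL^2_x(Q_3)}\le1,\qquad\|\operatorname{curl}u\|_{L^2(Q_3)}\le1 .
$$
Step 4 reduces the general case to this one. Apply (6) to $u(t)$ on $B_1\subset B_2$ with $c=\bar g_2(t)$, then square and integrate in $t$. This gives $\|u\|\le C$.

**Step 1. Decomposition.** For $k\ge0$ put
$$
r_k=2^{-k},\qquad\delta_k=r_k^\alpha\big(1+[Du]_{r_k}\big).
$$
Each $\delta_k$ is finite, and $1\le\delta_0\le C$. Let $G_{li}=(A^{ij}-A_0^{ij})D_ju_l$. The first equation in (1) reads $Lu+\nabla p=\operatorname{div}(f+G)$, so
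$$
L\operatorname{curl}u=\operatorname{curl}\operatorname{div}(f+G).
$$
Set $w_0=u$. For $k\ge1$, let $w_k$ be given by Lemma 1 with
$$
\rho=r_k,\qquad F=f-\bar f_{r_k}+G,\qquad\gamma=g-\bar g_{r_k}.
$$
Since $\bar f_{r_k}$ and $\bar g_{r_k}$ depend only on $t$, the field $u-w_k$ is free in $Q_{r_k}$. This is also trivially true for $k=0$. By (2) and $\|u\|\le C$,
$$
\|w_k\|\le Cr_k^d\delta_k\qquad(k\ge0). \tag{9}
$$
For $k\ge1$ let
$$
h_k=w_{k-1}-w_k=(u-w_k)-(u-w_{k-1}).
$$
Then $h_k$ is free in $Q_{r_k}$, and
$$
u=h_1+\dots+h_k+w_k\ \text{ in }Q_1,\qquad\|h_k\|\le Cr_k^d(\delta_{k-1}+\delta_k). \tag{10}
$$

**Step 2. The size of the pieces.** Let $S_k=\delta_0+\dots+\delta_k$, so that $S_k\ge1$. By (7) and (10),
$$
|Dh_j|\le C(\delta_{j-1}+\delta_j)\quad\text{in }Q_{r_{k+1}}\qquad(1\le j\le k).
$$
By (4) and (9), $[Dw_k]_{r_{k+1}}\le C\delta_k$. Adding these bounds gives $1+[Du]_{r_{k+1}}\le CS_k$, with $C$ independent of $k$. In other words,
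$$
\delta_{k+1}\le Cr_{k+1}^\alpha S_k,\qquad\text{and so}\qquad S_{k+1}\le(1+Cr_{k+1}^\alpha)S_k .
$$
Hence $S_k\le\delta_0\exp\big(C\sum_j2^{-j\alpha}\big)\le C$ for all $k$. Therefore
$$
\delta_k\le Cr_k^\alpha. \tag{11}
$$

**Step 3. Summation.** By (9)–(11), we have $u=\sum_{k\ge1}h_k$ in $V$, and Lemma 2 applies to $h_k$ with $\rho=r_k$ and $\delta=Cr_k^\alpha$. Let $a_k,b_k$ be the coefficients that it provides. By (7), $\|a_k\|_\infty+\|b_k\|_\infty\le Cr_k^\alpha$. So the series
$$
a=\sum_{k\ge1}a_k,\qquad b=\sum_{k\ge1}b_k
$$
converge in $L^\infty$, and $\|a\|_\infty+\|b\|_\infty\le C$.

Fix $0<r\le1$. By (4), $\langle\cdot\rangle_r$ and $\operatorname{osc}_r\operatorname{curl}(\cdot)$ are continuous seminorms on $V$. We may therefore sum (8) over $k$:
$$
r^{-1}\langle u-a-bx\rangle_r+\operatorname{osc}_r\operatorname{curl}u
\le C\sum_{r_k\le r}r_k^\alpha+Cr\sum_{r_k>r}r_k^{\alpha-1}\le Cr^\alpha. \tag{12}
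$$
The last inequality holds because $0<\alpha<1$.

**Step 4. Scaling.** In the general case we may assume $K>0$. Put $\ell=R_*/3$ and $J=\ell^{-d}K$. The functions
$$
(\ell J)^{-1}u,\quad J^{-1}p,\quad J^{-1}f,\quad J^{-1}g,\quad A,
$$
all evaluated at $(\ell x,\ell^2t)$, satisfy the assumptions made at the start of this section, with the same $M_0$.

Scale back, and extend $a$ and $b$ by zero to $t\le-\ell^2$. We obtain $\ell^{-1}\|a\|_\infty+\|b\|_\infty\le CJ$ and, for $r\le\ell$,
$$
r^{-1}\langle u-a-bx\rangle_r+\operatorname{osc}_r\operatorname{curl}u\le CJ(r/\ell)^\alpha .
$$
This also holds for $\ell<r\le R$, since the left side is then at most
$$
Cr^{-d}K+r^{-1}\|a\|_\infty+\|b\|_\infty\le CJ.
$$
Finally, $J\le J\ell^{-\alpha}=3^{d+\alpha}R_*^{-d-\alpha}K$, which gives (3). $\blacksquare$

## 5. Remarks

**Remark 1 (dependence on the radius and the centre).** Take $A=I$, let $p,f,g$ vanish, and let $u=\nabla(x_1^3-3x_1x_2^2)$. With $M=0$ we have $K=cR^{2+n/2}$. By homogeneity, $\langle u-a-bx\rangle_r\ge c'r^2$ for all $a,b$, where $c,c'>0$ depend only on $n$. So an estimate $\langle u-a-bx\rangle_r\le\Lambda Kr^{1+\alpha}$ at $r=\sigma R$ forces
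$$
\Lambda\ge(c'/c)\,\sigma^{1-\alpha}R^{-d-\alpha}.
$$
The same follows for positive $M$ by letting $M\to0$. Thus the power of $R_*$ in (3) is sharp.

At a general centre $x_0$, the polynomial is $a(t)+b(t)(x-x_0)$. Writing it as $a'(t)+b(t)x$ multiplies the bound for the constant term by at most $1+|x_0|$.

**Remark 2 (every time, including $t=0$).** Suppose that $p$ and $f$ are integrable, as in [2]. By (1), $t\mapsto\int u(t)\cdot\varphi$ is absolutely continuous for each test field $\varphi$. So $u$ has a representative that is weakly continuous in $L^2(B_R)$ on $(-R^2,0]$. For this representative, the essential suprema in (3) can be taken to be suprema.

Indeed, for $t$ outside a single null set $E$, the bounds on $a(t)$, $b(t)$ and $u(t)-a(t)-b(t)x$ hold for all rational $r\in(\sqrt{-t},R]$, and hence for all $r$ in this interval. For $t\in E\cup\{0\}$, choose negative times $t_j\to t$ outside $E$ along which $a(t_j)$ and $b(t_j)$ converge. Define $a(t)$ and $b(t)$ to be the limits. The bounds persist by weak lower semicontinuity of the $L^2$ norm.

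**Remark 3 (Dini moduli).** In the normalized setting of Section 4, replace $r^\alpha$ in (2) by a nondecreasing function $\mu(r)$ with $\mu(1)=1$ and $\sum_k\mu(2^{-k})<\infty$. Put $\delta_k=\mu(r_k)(1+[Du]_{r_k})$. Steps 1 and 2 give $\delta_k\le C\mu(r_k)$, where $C$ now depends on $\mu$. In Step 3, apply Lemma 2 with $\delta=C\mu(r_{k-1})$. This proves (12) with right side
$$
C\sum_{k\ge0}\mu(2^{-k})\min\{1,2^kr\},
$$
which tends to $0$ with $r$. So the same proof gives the one-point estimate under a Dini condition.
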